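# On the Length of the Bars Carrying the Entropy of a Reeb Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çineli, Ginzburg, Gürel and Mazzucchelli proved that the barcode entropy of a Reeb flow is at least the entropy of any hyperbolic set. In dimension three it therefore equals the topological entropy $h$. Both statements concern the limit in which the threshold $\epsilon$ on the length of a bar tends to zero. We show that in dimension three, when $h>0$, at least $c\,\tau^{-1}\exp\big((h-C\epsilon^\kappa)\tau\big)$ bars longer than $\epsilon$ begin below $\tau$, with an explicit $\kappa>0$. The power law cannot be improved: we construct a geodesic flow whose $\epsilon$-barcode entropy is at most $h-\epsilon^N$ for all small $\epsilon$. In particular, it can happen that no fixed threshold captures the entropy.

## 1. Introduction and main results

### 1.1. Introduction

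This paper is about the size of the bars through which symplectic homology detects topological entropy.

Barcode entropy was introduced in [CGG] for Hamiltonian diffeomorphisms, and adapted to geodesic flows in [GGM] and to Reeb flows in [FLS]. Its definition involves two limits. One takes the exponential growth rate $\hbar_\epsilon$ of the number of bars longer than $\epsilon$, and then the limit $\hbar$ of $\hbar_\epsilon$ as $\epsilon\to0$.

By [FLS], $\hbar$ does not exceed the topological entropy. The main theorem of Çineli, Ginzburg, Gürel and Mazzucchelli, [CGGM1, Thm. B], asserts that $\hbar\ge h_{\rm top}(K)$ for every compact hyperbolic set $K$. Together with the flow version [LY, LS] of Katok's theorem [Ka], it shows that the two entropies agree in dimension three. Lower bounds of this kind are now also known in Lagrangian, wrapped and relative Floer theory [Me, Fe, Ah]; see the survey [CGGM3].

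These proofs exhaust the entropy by horseshoes, and each horseshoe has its own threshold, obtained by compactness. They do not tell us how short the bars must be allowed to be, or whether the second limit is needed at all. We answer both questions in dimension three. The second limit is needed, and it converges at a polynomial rate.

The lower bound has two ingredients. The first is a crossing energy theorem for a single closed orbit, in which the energy is bounded below by a power of the orbit's degree of non-degeneracy. Crossing energy theorems go back to [GG]. Ours uses the location constraint of [CGGM2] and the pseudo-orbit argument of [CGGM1].

The second ingredient is a count of closed orbits with polynomially controlled non-degeneracy. It refines the lower bound $ce^{h\tau}/\tau$ of Lima and Sarig [LS] on the number of all closed orbits. We combine Yomdin's method [Yo] and Katok's construction of horseshoes with a renewal inequality. The idea that orbit segments without expansion carry little entropy is due to Buzzi, Crovisier and Sarig [BCS2]; see also [Bu]. The count is in the spirit of their strong positive recurrence [BCS3], studied for flows in [Za, BLY], although we use none of those results.

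### 1.2. Main definitions and results

Let $(W,d\alpha)$ be a $C^\infty$ Liouville domain with boundary $M$. Denote by $R$ the Reeb field, by $\xi$ the contact structure, by $\varphi^t$ the Reeb flow and by $h$ its topological entropy. Logarithms are natural.

Fix any ground field, and let $\mathrm{SH}^t(\alpha)$ be the filtered symplectic homology, with all free homotopy classes included. Let $\mathfrak b_\epsilon(\tau)$ be the number of its bars that are longer than $\epsilon$ and begin below $\tau$. Then
$$
\hbar_\epsilon=\limsup_{\tau\to\infty}\frac{\log^+\mathfrak b_\epsilon(\tau)}{\tau},\qquad \hbar=\lim_{\epsilon\to0}\hbar_\epsilon .
$$

Our first result is a modest sharpening of [CGGM1, Thm. B], valid in all dimensions.

**Theorem A.** *Let $K$ be a compact hyperbolic invariant set with $h_{\rm top}(K)>0$. There are $\epsilon,c>0$ such that $\mathfrak b_\epsilon(\tau)\ge c\,e^{h_{\rm top}(K)\tau}/\tau$ for all large $\tau$.*

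The main result assumes no hyperbolicity. Fix a metric on $M$ for which $R$ is a unit vector orthogonal to $\xi$ and which is compatible with $d\alpha$ on $\xi$. Set $\Lambda=\log\max\|D\varphi^{\pm1}\|$.

**Theorem B.** *Assume that $\dim M=3$ and $h>0$, and set $\kappa=10^{-6}(h/\Lambda)^2$. There are positive constants $c,C,\epsilon_0,\tau_0$ such that*
$$
\mathfrak b_\epsilon(\tau)\ \ge\ \frac c\tau\,\exp\big((h-C\epsilon^\kappa)\,\tau\big)\qquad\text{for all } 0<\epsilon\le\epsilon_0 \text{ and } \tau\ge\tau_0 .
$$

Since the constants are uniform, we can either fix $\epsilon$ or take $\epsilon=\tau^{-1/\kappa}$. With the upper bound from [FLS], this gives the following.

**Corollary C.** *Assume that $\dim M=3$ and $h>0$. Then, for small $\epsilon$ and large $\tau$,*
$$
h-C\epsilon^\kappa\le\hbar_\epsilon\le h\qquad\text{and}\qquad \mathfrak b_{\tau^{-1/\kappa}}(\tau)\ge c\,\frac{e^{h\tau}}\tau .
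$$

One might hope that in fact $\hbar_\epsilon=h$ for small $\epsilon$. By Theorem A, this holds when a hyperbolic set carries all the entropy. In general it is false.

**Theorem D.** *There are a smooth Riemannian metric on a closed orientable surface and a number $N$ such that, for the unit codisc bundle, $h>0$ and*
$$
\hbar_\epsilon\le h-\epsilon^N\qquad\text{for all small }\epsilon>0 .
$$

*Remark 1.1.* Thus the term $C\epsilon^\kappa$ in Theorem B cannot be replaced by one decaying faster than all powers of $\epsilon$. The factor $1/\tau$ cannot be improved either. Indeed, on a hyperbolic surface each non-trivial free homotopy class contributes exactly two bars, so $\mathfrak b_\epsilon(\tau)$ is of order $e^\tau/\tau$. We do not determine the best exponent $\kappa$.

The paper is organized as follows. Section 2 collects background material. In Section 3 we prove the crossing energy theorem and Theorem A, and reduce Theorem B to a count of closed orbits. This count is carried out in Section 4. Theorem D is proved in Section 5.

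## 2. Preliminaries, conventions, and notation

We write $f=\varphi^1$ and denote by $B_n(x,\delta)$ the Bowen balls of $f$. The letters $c$ and $C$ denote positive constants which may change from line to line. For standard facts of hyperbolic dynamics we refer to [FH].

### 2.1. Floer and symplectic homology

We follow the conventions of [CGGM1]. Fix an admissible almost complex structure and a semi-admissible Hamiltonian $H$. Thus $H$ vanishes on $W$, and on $M\times[1,\infty)$ it is an increasing function of $r$, with $H''>0$ on $(1,r_{\max})$ and with constant slope $a$ afterwards. Fix also a compact interval $I\subset(1,r_{\max})$ with non-empty interior. We choose $H$ so that $H'''\ge0$ near $[1,\max I]$.

We use three known facts.

**(F1)** ([CGGM1, Sects. 2.2 and 3.3].) A closed Reeb orbit $z$ of period $T<sa$ corresponds to a 1-periodic orbit $\tilde z=(z,r)$ of $sH$, where $sH'(r)=T$. Its action $\mathfrak a_s(T)$ depends only on $s$ and $T$, and $1\le\mathfrak a_s'\le r_{\max}$. For $t\le sa$ there are isomorphisms $\mathrm{SH}^t(\alpha)\cong\mathrm{HF}^{\mathfrak a_s(t)}(sH)$ commuting with the structure maps.

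**(F2)** ([CGGM2, Thm. 6.1] and [CGGM1, Sect. 6.2, Steps 1–2].) There are $\sigma_0,C>0$, independent of $s$, with the following property. Let $u$ be a Floer cylinder of $sH$ with energy $E(u)\le\sigma_0$, asymptotic at one end to an orbit in $M\times I$. Then $u$ lies in a fixed compact subset of $M\times(1,r_{\max})$. Moreover, the projection to $M$ of each loop of $u$ has a parametrization $\gamma$ with $|\dot\gamma-R|\le CE(u)^{1/4}$.

**(F3)** ([CFHW]; see [BO] for signs.) If $z$ is simple and non-degenerate, an arbitrarily small perturbation splits $\tilde z$ into two non-degenerate orbits, and the Floer differential between them vanishes.

### 2.2. Reparametrization of curves

Embed $M$ isometrically in a Euclidean space. Given $r\in\mathbb N$ and $\rho>0$, call a curve $\sigma\colon[0,1]\to M$ *tame* if $\|\sigma^{(j)}\|_\infty\le\rho$ for $1\le j\le r$. A curve is tame on a subinterval if it becomes tame when that subinterval is affinely parametrized by $[0,1]$.

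For $E\subset[0,1]$, let $N_n(\sigma,E)$ be the least number of intervals covering $E$ on which $f^n\circ\sigma$ is tame. The length of $f^n\circ\sigma|_E$ is at most $\rho N_n(\sigma,E)$.

**Lemma 2.1** (cf. [Yo, BCS2]). *For any $\eta,\chi>0$ there are $r,\rho,C$ such that the following holds for all tame $\sigma$ and all $n\ge0$.*

1. *$N_n\big(\sigma,\sigma^{-1}B_n(x,\rho)\big)\le Ce^{\eta n}$ for all $x$. Consequently $N_n(\sigma,[0,1])\le Ce^{(h+2\eta)n}$.*
2. *$N_n(\sigma,E)\le Ce^{(2\chi+\eta)n}$, where $E$ is the set on which $|(f^k\circ\sigma)'|\le e^{\Lambda+2\chi k}|\sigma'|$ for all $k\le n$.*

*Proof.* We claim that if $\|\gamma^{(r)}\|_\infty\le\rho$, then each of the sets $\{|\gamma-x|\le\rho\}$ and $\{|\gamma'|\le\rho\}$ is covered by $C_r$ intervals on which $\gamma$ is tame.

Indeed, let $P$ be the Taylor polynomial of $\gamma$ of degree $r-1$. The derivatives of $\gamma-P$ of order $0,\dots,r$ are bounded by $\rho$. So our sets lie in $\{|P-x|\le2\rho\}$ and $\{|P'|\le2\rho\}$, each a union of at most $r$ intervals. Reparametrize such an interval by $[0,1]$. By the equivalence of norms on polynomials of degree less than $r$, all derivatives of $P$ are then $O(\rho)$. A bounded subdivision proves the claim.

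Fix $r>2\Lambda/\eta$ and then a large integer $p$. Choose $\rho$ so small that $\|(f^p\circ\sigma)^{(r)}\|_\infty\le2e^{\Lambda p}\rho$ for tame $\sigma$. This is possible because all terms but one in the chain rule are $O(\rho^2)$.

After we cut $[0,1]$ into $\lceil(2e^{\Lambda p})^{1/r}\rceil$ equal parts, the claim applies to $f^p\circ\sigma$. Hence following a Bowen ball for $p$ more iterates multiplies the number of intervals by at most $C'_re^{\Lambda p/r}\le e^{\eta p}$. The remaining iterates, fewer than $p$, cost a constant factor. This proves (1).

For (2), at every stage cut each interval additionally into $\lceil e^{\Lambda+2\chi p}\rceil$ equal parts. The intervals used at time $jp$ then have length at most $e^{-\Lambda-2\chi jp}$. So the reparametrized curve $f^{jp}\circ\sigma$ has speed at most $\rho$ at the points of $E$, and the second case of the claim applies. ∎

The argument is local. In the first assertion of (1), $r$ and $\rho$ depend only on $\eta$ and on local bounds for the derivatives of the flow.

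## 3. Crossing energy

### 3.1. Quantitative Crossing Energy Theorem

Let $z$ be a closed Reeb orbit of period $T$. For a $T$-periodic $C^1$ section $V$ of $\xi$ along $z$, set
$$
LV(t)=\frac{d}{ds}\Big|_{s=0}D\varphi^{-s}\,V(t+s).
$$

**Definition 3.1.** Let $G(z)$ be the least $G\in[1,\infty]$ such that $\|V\|_\infty\le G\|LV\|_\infty$ for all such $V$. Let $P_G(\tau)$ be the number of simple closed orbits with $T<\tau$ and $G(z)\le G$.

Thus $G(z)<\infty$ exactly when $z$ is non-degenerate. Passing from an iterated orbit to the underlying simple one does not increase $G$.

**Theorem 3.2.** *There is $c>0$, independent of $s$ and $z$, with the following property. Let $\tilde z=(z,r)$, with $r\in I$, be a 1-periodic orbit of $sH$. Then every Floer cylinder of positive energy asymptotic to $\tilde z$ at either end has energy at least $c\,G(z)^{-8}$.*

**Corollary 3.3.** *There is $c>0$ such that $\mathfrak b_{cG^{-8}}(\tau)\ge P_G(\tau)$ for all $G\ge1$ and all $\tau$.*

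The dynamical input for Theorem B is the next result, proved in Section 4. It does not use the filling $W$.

**Theorem 3.4.** *Assume that $\dim M=3$ and $h>0$. There are $c,C>0$ such that, for all $G\ge C$ and $\tau\ge C$,*
$$
P_G(\tau)\ge\frac c\tau\exp\big((h-CG^{-10\kappa})\,\tau\big).
$$

### 3.2. Proofs of Theorems A and B

Theorem B follows from Corollary 3.3 and Theorem 3.4, applied with $G=\epsilon^{-1/10}$.

Let us prove Theorem A. The map $f|_K$ is entropy-expansive [Bo]. Hence the flow on $K$ has an ergodic measure of maximal entropy. Replacing $K$ by its support, we may assume that $K$ is transitive. Furthermore, the entropy of $K$ is attained at every small scale $\delta$. By submultiplicativity of covering numbers, $K$ therefore contains, for each $n$, an $(n,\delta)$-separated set of at least $e^{h_{\rm top}(K)n}$ points.

By transitivity, each of the corresponding orbit segments can be completed, by a segment of bounded length, to a closed pseudo-orbit with two small jumps. The closing lemma gives a closed orbit of period at most $n+C$ that follows the original segment within $\delta/4$. No reparametrization is needed, because there are only two jumps. A simple closed orbit of period at most $n+C$ accounts for at most $Cn$ of the separated points.

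All these orbits lie in the maximal invariant set of a small closed neighborhood of $K$. That set is hyperbolic, with $\xi=E^s\oplus E^u$. Along such an orbit,
$$
V(0)=\int_{-\infty}^0D\varphi^{-t}(LV)^s(t)\,dt-\int_0^\infty D\varphi^{-t}(LV)^u(t)\,dt .
$$
So $G$ is uniformly bounded on these orbits, and Corollary 3.3 completes the proof. ∎

### 3.3. Proofs of Theorem 3.2 and Corollary 3.3

*Proof of Theorem 3.2.* Assume that $G=G(z)<\infty$. The exponential map immerses a disc bundle in $z^*\xi$ into $M$, with radius and derivative bounds independent of $z$.

Consider a loop $\gamma$ with $|\dot\gamma-R|\le\delta$, where $\delta$ is small, and suppose that it lifts to a loop of degree one in this disc bundle. The lift is the graph of a section $V$. Since $LV=0$ is the linearized orbit equation, $|LV|\le C_1(\delta+|V|^2)$ with $C_1$ independent of $z$. Therefore
$$
\|V\|_\infty\le C_1G\big(\delta+\|V\|_\infty^2\big).\tag{3.1}
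$$
Take $C_1$ large and set $\rho_1=1/(4C_1G)$. If $\delta\le\rho_1^2$ and $\|V\|_\infty\le\rho_1$, then (3.1) gives $\|V\|_\infty\le\rho_1/2$. If in addition $\delta=0$, it gives $V=0$.

Now let $u$ be asymptotic to $\tilde z$ with $E(u)<cG^{-8}$. For small $c$, (F2) shows that the projected loops of $u$ satisfy $|\dot\gamma-R|\le\rho_1^2$. One of them, far out in the given end, lifts with degree one and $\|V\|_\infty\le\rho_1/2$. Continue this lift along the cylinder. It never reaches norm $\rho_1$, so all the loops lift.

Consequently, an orbit to which $u$ is asymptotic at the other end lifts as well, now with $\delta=0$. It is therefore $z$, with the same period. The two ends have the same action, and $E(u)=0$. ∎

*Proof of Corollary 3.3.* Let $z_1,\dots,z_k$ be distinct simple orbits with the same period $T$ and with $G(z_i)\le G$. We show that $T$ is an endpoint of at least $2k$ bars longer than $cG^{-8}$. Since a bar has at most two endpoints, the corollary follows by summing over $T<\tau$.

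Choose $s$ so that $T\in sH'(I)$ and $sa$ is not a period. Let $E_0$ be the energy bound of Theorem 3.2 for $G$. Take a small regular perturbation of the Floer data which splits each $\tilde z_i$ as in (F3). Call the resulting $2k$ generators distinguished.

For a sufficiently small perturbation, a cylinder with a distinguished end either stays near $\tilde z_i$ or has energy greater than $E_0/2$. Otherwise, translate the offending cylinders to their first exit from a fixed isolating neighborhood of $\tilde z_i$. Gromov compactness then produces a cylinder of $sH$ contradicting Theorem 3.2. Together with (F3), this shows that every non-zero entry of the differential involving a distinguished generator changes the action by more than $E_0/2$.

We now argue as in [CGG, Prop. 3.8]. For any $A$, consider the natural map from the homology in the action window $[A-E_0/2,A]$ to the homology in the window $[A,A+E_0/2]$. The distinguished generators of action $A$ are cycles in the first window and have independent classes in the second. On the other hand, the normal form of a filtered complex shows that the rank of this map is the number of bars longer than $E_0/2$ with an endpoint at $A$.

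The perturbed barcode thus has $2k$ bars longer than $E_0/2$ with an endpoint near $\mathfrak a_s(T)$. Let the perturbation tend to zero. By stability of barcodes, $\mathfrak a_s(T)$ is an endpoint of $2k$ bars of $sH$ longer than $E_0/3$. Finally apply (F1), noting that $sa-T$ is bounded below by a positive constant. ∎

## 4. Proof of Theorem 3.4

In this section $\dim M=3$, so that $0<h\le\Lambda$. Set
$$
\chi=\frac h6,\qquad\vartheta=e^{-\chi/4},\qquad K_0=\frac{16\Lambda}\chi,\qquad\theta=\frac1{4K_0+4},\qquad c_0=\frac{h\theta}8\ \ge\ \frac{h^2}{3104\,\Lambda}.
$$
We also use a small constant $\varkappa>0$, depending only on the flow and the metric. The proof has five steps.

*Step 1: Branches.* A *frame* consists of a point $x$, a unit vector $v\in\xi_x$ and numbers $0<w^-\le w^+\le\varkappa$. Its *box* is
$$
Q=\big\{\exp_x(a\,w^+v+b\,w^-v^\perp):\ |a|,|b|\le1\big\},
$$
with coordinates $(a,b)$ and the maximum norm. There is $t_0\in(0,1)$, independent of $\varkappa$, such that successive visits of an orbit to a box are more than $t_0$ apart.

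A *transit* from $Q$ to $Q'$ is a pair $(y,t)\in Q\times(0,\infty)$ with $\varphi^t(y)\in Q'$. Write $(a,b)$ and $(a',b')$ for its initial and final coordinates. A *branch* is an open and closed set of transits with two properties:

- it is parametrized homeomorphically by $(b,a')\in[-1,1]^2$;
- the map $(b,a')\mapsto(a,b')$ is $\vartheta$-Lipschitz and takes values in $[-\vartheta,\vartheta]^2$.

This is the usual implicit description of a hyperbolic strip; cf. [PY]. When $Q'=Q$ we speak of a *return branch*. Branches have the following properties.

**(B1)** *Two branches with a common transit coincide.* Indeed, branches are connected components.

**(B2)** *The concatenations of transits from two consecutive branches form a branch $\beta_1\beta_2$. Two transits of $\beta_1\cdots\beta_n$ differ in the $k$-th intermediate box by at most $2\vartheta^{\min(k,n-k)}$.*

Given the outer data, the intermediate point is the fixed point of a $\vartheta$-contraction. It depends on the data in a $\vartheta$-Lipschitz way. It also lies in the interior of its box, which gives openness. The differences $d_k$ in the intermediate boxes satisfy $d_k\le\vartheta\max(d_{k-1},d_{k+1})$, and the estimate follows.

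**(B3)** *The transit time varies by $O(\varkappa)$ on a branch.*

The transit map $\Phi$ satisfies $\Phi^*\alpha=\alpha+dt$. Integrate this along a segment in the $(b,a')$-square. The segment traces paths of length $O(\varkappa)$ in both boxes.

**(B4)** *Suppose that $\beta_1\cdots\beta_n$ and $\beta'_1\cdots\beta'_n$ pass through the same boxes and have transits with a common initial point. If the transit times of $\beta_k$ and $\beta_k'$ differ by less than $t_0$ for each $k$, then $\beta_k=\beta'_k$ for each $k$.*

This follows by induction from (B1) and the choice of $t_0$.

**Lemma 4.1.** *Consider $N$ distinct return branches of $Q$ with transit times in $[t-t_0/2,t]$. Each of their $m$-fold products contains a closed orbit, and these orbits cover at least $t_0N^m/(mt)$ distinct simple orbits. Moreover, $N\le e^{ht}$. In particular, $Q$ has at most $Ce^{ht}$ return branches with transit times at most $t$.*

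*Proof.* Each product has a fixed point, by contraction. These $N^m$ points are distinct by (B4). A simple orbit of period at most $mt$ contains at most $mt/t_0$ of them.

In the same way, bi-infinite words give a suspension of the full $N$-shift with roof at most $t$. It maps equivariantly to $M$, with fibers of bounded cardinality. Hence $h\ge(\log N)/t$. The last assertion follows from (B3) by summing over time windows. ∎

*Step 2: Boxes along typical orbits.* Let $\nu$ be an ergodic $f$-invariant measure with entropy $h_\nu>h/2$. Its Lyapunov exponents are $0$ and $\pm\lambda$, and $\lambda\ge h_\nu>\chi$ by Ruelle's inequality. Choose a measurable unit vector field $v$ spanning the unstable Oseledets line, which lies in $\xi$.

For a $\nu$-typical $x$ set $x_k=f^k(x)$, $v_k=v(x_k)$ and $\phi_k=\log|Df\,v_k|$. Define
$$
p_k=\sup_{m\le k}\sum_{m\le j<k}(\chi-\phi_j),\qquad D_k=\sup_{j\in\mathbb Z}\Big(p_j-\frac\chi8|j-k|\Big).
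$$
The first supremum is attained at some $m$, and then $p_m=0$. Also $p_{k+1}=\max(0,p_k+\chi-\phi_k)$.

An *excursion* is an interval $J=[m,m']$ between consecutive zeros of $p$. For $k\in J$ we have
$$
p_k\le2\Lambda|J|\qquad\text{and}\qquad\sum_{m\le j<k}\phi_j\le\Lambda+\chi(k-m).\tag{4.1}
$$
By the ergodic theorem the zeros of $p$ have positive density, so $|J|=o(|m|)$ as $|m|\to\infty$. Thus $D_k$ is finite. Clearly $0\le p_k\le D_k$ and $|D_{k+1}-D_k|\le\chi/8$.

Attach to $x_k$ the frame with vector $v_k$ and sizes
$$
w_k^+=\varkappa^2e^{-2D_k-p_k},\qquad w_k^-=\varkappa^3e^{-4D_k+p_k}.\tag{4.2}
$$
The ratios $w^\pm_k/w^\pm_{k+1}$ are uniformly bounded. Since $p_{k+1}-p_k\ge\chi-\phi_k$, we have
$$
\frac{w_k^-}{w_k^+}\le\varkappa,\qquad\frac{(w_k^+)^2}{w_k^-}\le\varkappa,\qquad e^{\phi_k}\frac{w_k^+}{w_{k+1}^+}\ge e^{\chi/2},\qquad e^{-\phi_k}\frac{w_k^-}{w_{k+1}^-}\le e^{-\chi/2}.
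$$
In the bases $(v_k,v_k^\perp)$ the map $Df|_\xi$ is upper triangular with diagonal $\pm e^{\phi_k},\pm e^{-\phi_k}$. In box coordinates, the first inequality above controls the off-diagonal entry and the second controls the nonlinear terms. So the Poincaré map between consecutive boxes has the form
$$
(a,b)\mapsto(\lambda_ka,\mu_kb)+O_{C^1}(\varkappa),\qquad|\lambda_k|\ge e^{\chi/2},\quad|\mu_k|\le e^{-\chi/2}.\tag{4.3}
$$
Solving for $a$, we see that for small $\varkappa$ its transits form a branch.

Fix a bound $\bar D$. The frames with $D_k\le\bar D$ lie in a compact set independent of $\nu$. Partition this set into finitely many Borel *cells* of diameter less than $\varkappa$, and choose a reference frame in each. We take the cells so small that (4.3) persists when such a frame is replaced by its reference frame.

A *string* of length $n$ is a typical segment $x_0,\dots,x_n$ with $D_0,D_n\le\bar D$. Its branch is the product of its $n$ steps, with reference boxes at the two ends. This branch contains the transit along the orbit of $x$, and its transit times are $n+O(\varkappa)$. By (B1), the branch of a concatenation of strings is the product of their branches.

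**Lemma 4.2.** *Let $X_n$ be measurable sets of initial points of strings of length $n$, with $\limsup\nu(X_n)>0$. Let $N_n$ be the number of distinct branches of these strings. Then $\limsup\frac1n\log N_n\ge h_\nu$.*

*Proof.* Suppose that $x$ and $x'$ give the same branch. By (B2), the orbit of $x'$ meets the $k$-th box of $x$ within $C\vartheta^{\min(k,n-k)}$ of $x_k$. It does so at a time $k+t_k$ with $|t_{k+1}-t_k|\le C\vartheta^{\min(k,n-k)}$.

So for every $\delta$ there is $m$, independent of $n$, with the following property: if the two orbits are close enough during the first and the last $m$ iterates, they are $\delta$-close throughout. The points with a given branch are therefore covered by $C_\delta$ Bowen balls of radius $\delta$. The lemma now follows from the Brin–Katok formula [BK]. ∎

*Step 3: Long excursions carry little entropy.*

**Lemma 4.3.** *There is $l_0$, independent of $\nu$ and $\bar D$, with the following property. Call an excursion long if its length is at least $l_0$. Consider the strings of length $n$, for all $\nu$, that contain long excursions of total length at least $\theta n$. They have at most $C_{\bar D}\,e^{(h-c_0)n}$ distinct branches.*

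*Proof.* Fix the two end cells, and let $\sigma$ be the axis $b=0$ of the initial box. Each branch determines an arc of $\sigma$ that is carried across the final box. These arcs are disjoint by (B4). Their images under $f^n$ have length bounded below.

On such an arc, (4.3) keeps the tangent vector in the cone $|db|\le|da|$. Recall that $w_k^-\le\varkappa w_k^+$. Hence the $\xi$-component of $(f^k\circ\sigma)'$ is $O(\varkappa)$-close to $\pm v_k$ in base point and direction. At step $k$ it grows by a factor of at most $e^{\phi_k+\chi}$, while the $R$-component is constant. By (4.1), the condition of Lemma 2.1(2) holds along every excursion of the string.

Apply Lemma 2.1 with $\eta=h\theta/24$, so that $2\chi+\eta\le h/2$. Cut $\sigma$ into tame curves and fix the positions of the long excursions $J$. Use part (2) on these excursions and part (1) between them. For each tame curve, the arcs in question are then covered by at most
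$$
Ce^{(h+2\eta)n}\prod_JC^2e^{-h|J|/2}\ \le\ Ce^{(h+2\eta-h\theta/4)n}\prod_JC^2e^{-h|J|/4}
$$
intervals on which $f^n\circ\sigma$ is tame. Here $C$ is the constant of Lemma 2.1.

The sum of the last product over all possible positions is at most
$$
\Big(1+C^2\sum_{l\ge l_0}e^{-hl/4}\Big)^n,
$$
which is at most $e^{\eta n}$ when $l_0$ is large. Since $3\eta-h\theta/4=-c_0$, the total length of the images is $O(e^{(h-c_0)n})$. ∎

*Step 4: A renewal inequality.* Call a time $k$ *good* if $\operatorname{dist}(k,J)>K_0|J|$ for every long excursion $J$. Each long $J$ prevents at most $(2K_0+2)|J|=|J|/(2\theta)$ times from being good.

Good times exist whenever $h_\nu>h-c_0$. Otherwise the long excursions would have density at least $2\theta$. Choose $\bar D$ so that $\{D_0\le\bar D\}$ has positive measure. By the ergodic theorem, Lemma 4.2 would then apply to the strings counted in Lemma 4.3, giving $h_\nu\le h-c_0$.

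A *gap* is an interval between consecutive good times. From (4.1) and the choice of $K_0$ we obtain three facts:

- $D_k\le2\Lambda l_0$ at good times;
- $D_k\le2\Lambda\max(l_0,l)$ on a gap of length $l$;
- a gap of length $l\ge2$ contains long excursions of total length at least $\theta l$.

From now on $h_\nu>h-c_0$, $\bar D=2\Lambda l_0$, and strings begin and end at good times. All constants below are independent of $\nu$.

For each ordered pair of cells joined by a string of some measure, fix one such string, and call its branch a *connector*. By ergodicity, any two cells visited at good times by $\nu$-typical orbits are joined by a connector.

Let $Z(n)$ be the number of branches of $\nu$-strings of length $n$, with $Z(0)=1$. Let $Y(l)$ be the number of branches of gaps of length $l$. Then
$$
Z(n)\le Ce^{hn},\qquad Y(l)\le Ce^{(h-c_0)l}.\tag{4.4}
$$
For the first bound, append a connector and use (B4) and Lemma 4.1. The second is Lemma 4.3.

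**Proposition 4.4.** *There are $c,C>0$ with the following property. Let $\tau\ge C$ be an integer, and let $\nu$ be ergodic with $h-h_\nu\le1/\tau$. Then there are two cells and a length $n\in[\tau-C,\tau]$ such that the $\nu$-strings of length $n$ between these cells, with no gap longer than $(2/c_0)\log\tau$, have at least $ce^{h\tau}$ distinct branches.*

*Proof.* Cut a long string at the last good time not exceeding $\tau$, and again at the next good time. Repeat this procedure with what remains. Each round produces a string of length $t\le\tau$ and a gap of length $l>\tau-t$. At the end, a string of length at most $\tau$ is left. The branches of the pieces determine the branch of the whole. Therefore
$$
\sum_nZ(n)e^{-sn}\le\Big(\sum_{t\le\tau}Z(t)e^{-st}\Big)\sum_{j\ge0}\mathcal R(s)^j,
\qquad
\mathcal R(s)=\sum_{t\le\tau}Z(t)e^{-st}\sum_{l>\tau-t}Y(l)e^{-sl}.
$$
Take $s=h-2/\tau<h_\nu$. The left-hand side diverges by Lemma 4.2, so $\mathcal R(s)\ge1$. For large $\tau$, (4.4) now gives
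$$
1\le C\sum_{t\le\tau}Z(t)e^{-ht}\,e^{-c_0(\tau-t)/2}.
$$
Since $Z(t)e^{-ht}$ is bounded, the terms with $t<\tau-C'$ contribute at most $1/2$ when $C'$ is large. Thus $Z(n)\ge ce^{hn}$ for some $n\in[\tau-C',\tau]$.

The strings of length $n$ with a gap longer than $l_1=(2/c_0)\log\tau$ have at most
$$
\sum_t\sum_{l>l_1}Z(t)\,Y(l)\,Z(n-t-l)\le C\tau e^{-c_0l_1}e^{hn}=Ce^{hn}/\tau
$$
branches. Discard them, and choose the most frequent pair of end cells among the rest. ∎

*Step 5: Closing up.* Let $G$ and $\tau$ be large, and set $m=\lceil\tau G^{-10\kappa}\rceil$. Then $\tau/m$ is large and at most $G^{10\kappa}$. By the variational principle, Proposition 4.4 applies, for a suitable $\nu$, to the integer $\lfloor\tau/m\rfloor-C$. Appending a connector, we obtain $N\ge ce^{h\tau/m}$ return branches as in Lemma 4.1, with $t<\tau/m$.

By (4.2) and the bound on the gaps, all boxes along these branches satisfy
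$$
1/w^-\le C(\tau/m)^{16\Lambda/c_0}\le CG^{1/2},
$$
because $160\kappa\Lambda/c_0<1/2$.

Let $z$ be the closed orbit of an $m$-fold product, and let $V$ be a section along $z$ with $\|LV\|_\infty\le1$. Project $V$ along $R$ to the successive boxes, and let $V_k$ be the resulting vectors in box coordinates. They satisfy the linearization of (4.3) up to errors $O(G^{1/2})$. Solving the first component backwards and the second forwards, we get
$$
\max|V_k|\le\vartheta\max|V_k|+CG^{1/2}.
$$
Hence $G(z)\le CG^{1/2}\le G$. By Lemma 4.1,
$$
P_G(\tau)\ge t_0N^m/\tau\ge t_0\,c^m e^{h\tau}/\tau .
$$
As $m\le1+\tau G^{-10\kappa}$, this proves Theorem 3.4. ∎

## 5. Proof of Theorem D

We create a quadratic tangency of stable and unstable manifolds at a vector $v_*$. For an open ball $U$ centered at $v_*$, let $K_U$ be the union of the orbits that never enter $U$. Theorem D follows from two estimates, valid for small $\delta$ and $\rho_1$:
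$$
\hbar_{C\delta}\le h_{\rm top}(K_U)\quad\text{when $U$ has radius }\delta^{C},\tag{5.1}
$$
$$
h_{\rm top}(K_U)\le h-\rho_1^{\,C}\quad\text{when $U$ has radius }\rho_1.\tag{5.2}
$$
The first is proved in Steps 2–3 and the second in Steps 4–6.

*Step 1: The metric.* Take a closed oriented hyperbolic surface $(\Sigma_0,g_0)$. Let $S$ be a proper connected compact subsurface with geodesic boundary, and let $P$ be a closed geodesic in the interior of $S$. The geodesics asymptotic to $P$ at both ends are dense, so one of them, $\ell$, leaves $S$. Pick a point $o\notin S$ through which $\ell$ passes exactly once.

Lift to the upper half-plane, with coordinates $(X,Y)$, so that $\ell(t)=(0,e^{-t})$ and $o=\ell(0)$. Fix a small $r_0$ such that all lifts of $o$ are at distance at least $10r_0$ from the preimage of $S$, and all except $o$ itself are at distance at least $10r_0$ from $\ell$.

Choose $\psi\in C_c^\infty(\mathbb R)$ such that $2+\psi''$ has a simple zero. For $\varrho\ll r_0$ consider the curve $Y=1+\varrho^2\psi(X/\varrho)$. Its downward normal geodesic at $X=\varrho x$ ends at
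$$
\varrho\big(x+\psi'(x)/2+O_{C^\infty}(\varrho)\big).
$$
This function has a non-degenerate critical point. Translate the curve horizontally by $O(\varrho)$ so that the critical value becomes $0$.

Let $u^-=-\log Y$, and let $u^+$ be the signed distance to the curve, increasing downwards. On the strip $|Y-1|\le2\varrho$ set
$$
u=u^-+\zeta_0\Big(\frac{Y-1}\varrho\Big)(u^+-u^-),\qquad g=|du|^2_{g_0}\,g_0,
$$
where the cutoff $\zeta_0$ equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. Elsewhere put $g=g_0$. The derivatives of $u^+-u^-$ of order $j\le2$ are $O(\varrho^{2-j})$. So the conformal factor is $1+O(\varrho)$, has bounded gradient, and equals $1$ outside a disc of radius $O(\varrho)$ about $o$. We call this disc the *bump*.

Since $|du|_g=1$, the gradient lines of $u$ are $g$-geodesics. Hence the geodesic $\gamma_x$ coming down along $X=x$ leaves the bump as a normal to our curve. Its endpoint $X^+(x)$ has, at some $x_*=O(\varrho)$, a non-degenerate critical point with value $0$. Let $\gamma_*=\gamma_{x_*}$, and let $v_*$ be its velocity at a point near $o$.

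Finally, let $\Sigma=\mathbb H^2/\Gamma$ be a finite cover of $\Sigma_0$ with injectivity radius at least $d$. Such covers exist by residual finiteness, and $d$ will be chosen in Step 4. Place a copy of the bump at the points of $\Gamma o$ only. This defines the metric $g$ on $\Sigma$.

The geodesic $\gamma_*$ meets no other bump. It runs from a closed geodesic $P^-$ to a closed geodesic $P^+$, both covering $P$. By Manning's inequality [Ma], $h\ge9/10$ when $\varrho$ is small.

A curve with $g$-geodesic curvature at most $\varrho$ has total hyperbolic curvature $O(\varrho)$ on every arc of unit length. So it is a quasi-geodesic, and

$(*)$ *it stays within $C\varrho$ of the hyperbolic geodesic with the same endpoints, finite or ideal.*

Here $C$ is independent of $\varrho$ and $d$. We fix $\varrho$ with $C\varrho\ll r_0$.

*Step 2: From loops to paths.* Let $E(\gamma)=\int_0^1|\dot\gamma|^2\,dt$. The filtered symplectic homology of the unit codisc bundle is the homology of the sublevels $\{\sqrt E<t\}$ in the free loop space; see [Vi, SW, AS] and [GGM, Rmk. 4.5]. This holds over any field, since $\Sigma$ is spin.

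Let $\Omega^t_{qq'}$ be the corresponding sublevel in the space of $H^1$ paths from $q$ to $q'$. We claim that, for small $\delta$ and $\tau\ge1$,
$$
\mathfrak b_{C\delta}(\tau)\le C_\delta\,\tau\sup_{q,\ t\le\tau+1}\ \ \inf_{\operatorname{dist}(q,q')<\delta}\operatorname{rk}\big(H_*(\Omega_{qq'}^t)\to H_*(\Omega^{t+2\delta}_{qq'})\big).\tag{5.3}
$$

We use Gromov's covering argument [Gr]. For an exact sequence $V_1\to V\to V_2$ of persistence modules,
$$
\operatorname{rk}(V^t\to V^{t+2\epsilon})\le\operatorname{rk}(V_2^t\to V_2^{t+\epsilon})+\operatorname{rk}(V_1^{t+\epsilon}\to V_1^{t+2\epsilon}).
$$
Indeed, a class in $V^t$ that dies in $V_2^{t+\epsilon}$ comes, at level $t+\epsilon$, from $V_1$.

Cover $\Sigma$ by convex $\delta$-balls, grouped into families of disjoint balls. The number of families can be bounded independently of $\delta$. Cover the loop space according to the family containing the base point, and apply the Mayer–Vietoris sequence repeatedly. This bounds the rank of a $C\delta$-shift for all loops by a sum of $C_\delta$ ranks of $C'\delta$-shifts. Each of the latter concerns the loops based in a convex set $O$ of diameter at most $2\delta$. We may take $C'$ as large as we like by increasing $C$.

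Pick $q\in O$ and any $q'$ within $\delta$ of $q$. Attaching short geodesics turns a loop based in $O$ into a path from $q$ to $q'$, and such a path back into a loop based at $q$. The composition is homotopic to the identity through loops based in $O$. With suitable parametrizations, these maps and the homotopy raise $\sqrt E$ by $O(\delta)$. So the $C'\delta$-shift factors through the map in (5.3).

Every bar longer than $(C+2)\delta$ contains an interval $[t,t+C\delta]$ with $t\in\delta\mathbb N$ near its beginning. Summing over $t$ and enlarging $C$ proves (5.3).

*Step 3: Cancelling the geodesics near $v_*$.* Choose a 1-form $\omega=b_1(X)b_2(Y)\,dY$, supported in $\{|X|\le2r_0,\ r_0\le Y-1\le2r_0\}$, such that
$$
\int_{\gamma_x}\omega=x-x_*\qquad\text{for }|x|\le r_0 .
$$

Consider the extremals of $\text{length}+t\int\omega$ in the plane with a single bump. Take the one that comes from the ideal point $1/s$ and crosses $Y=1+3r_0$ at $X=x$. Its endpoint $X^+(x,t,s)$ is smooth for small $t$ and $s$, and $X^+(x,0,0)=X^+(x)$.

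We have $\partial_tX^+(x_*,0,0)\neq0$. To see this, let $J$ and $J_1$ be the normal variations along $\gamma_*$ with respect to $x$ and $t$. Then $J$ is a Jacobi field. The field $J_1$ vanishes initially and solves the Jacobi equation with right-hand side $\pm d\omega/d\,\mathrm{area}$. After the bump, their Wronskian is therefore $\pm\partial_x\int_{\gamma_x}\omega\neq0$. The field $J$ decays in the future because $\partial_xX^+=0$. Hence $J_1$ does not decay, as claimed.

Thus we can choose a small $d_0>0$ and a sign $\varsigma=\pm1$ such that $X^+(x)$ and $\varsigma\,\partial_tX^+(x,0,0)$ are non-zero and have the same sign for $0<|x-x_*|\le4d_0$.

Set $L=2\log(1/\delta)$, and fix distinct non-conjugate points $q,q'\in\Sigma$. A component of the path space corresponds to a pair of lifts $\tilde q,\tilde q'$. Call $A\in\Gamma$ a *window* if the hyperbolic segment $[\tilde q,\tilde q']$ passes within $r_0$ of $A\ell(-L)$ and then within $r_0$ of $A\ell(L)$. The windows $A_1,\dots,A_m$ depend only on the component.

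Let $\zeta\colon\mathbb R\to[0,1]$ be a cutoff equal to $1$ on $[-d_0,d_0]$ and to $0$ outside $(-2d_0,2d_0)$. Define
$$
y_i(\gamma)=\int_\gamma (A_i)_*\omega,\qquad\Phi=\sum_iy_i\,\zeta(y_i)\prod_{j<i}\big(1-\zeta(y_j)\big),\qquad F=\sqrt E+\varsigma\delta\,\Phi .
$$
The perturbation acts only at the first window where $y_i$ is small. The weights $\zeta(y_i)\prod_{j<i}(1-\zeta(y_j))$ sum to at most one. So $|\Phi|\le1$ and $|\partial\Phi/\partial y_i|\le C$, *independently of $m$*.

A critical point $\gamma$ of $F$ is an extremal of $\text{length}+\sum t_iy_i$, where $t_i=\varsigma\delta\,\partial\Phi/\partial y_i=O(\delta)$. Hence $(*)$ applies to $\gamma$. At the $i$-th window it follows $A_i\ell([-L,L])$ within $2r_0$, and meets no other bump or support there. After applying $A_i^{-1}$, this passage is described by parameters $(x_i,t_i,s_i)$ with $|x_i|\le r_0$ and
$$
s_i=O(\delta^2),\qquad X^+(x_i,t_i,s_i)=O(\delta^2),\qquad y_i=x_i-x_*+O(\delta).
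$$
Consequently,
$$
X^+(x_i)+t_i\,\partial_tX^+(x_i,0,0)=O(\delta^2).\tag{5.4}
$$

For small $\delta$, (5.4) rules out $|y_i|\in[d_0,2d_0]$. Suppose that $|y_i|<d_0$ for some $i$, and take the first such $i$. Then $t_i=\varsigma\delta$. The two terms on the left of (5.4) cannot cancel, and the second has modulus at least $c\delta$. This is a contradiction. So $|y_i|>2d_0$ for all $i$. It follows that $\Phi$ vanishes near $\gamma$, and $\gamma$ is a non-degenerate geodesic.

Let $U$ have radius $\delta^C$, with $C$ so large that the orbits through $U$ follow $\gamma_*$ closely during $[-2L,2L]$. A visit to $U$ at distance more than $2L$ from both ends of $\gamma$ would create a window with $|y_i|<d_0$. So $\gamma$ makes no such visit.

Let $n_t(q,q')$ be the number of geodesics from $q$ to $q'$, of length at most $t$, that make no such visit. The function $F$ is bounded below. It satisfies the Palais–Smale condition: along a subsequence the $t_i$ converge, and we are reduced to a fixed magnetic Lagrangian. Since $\Omega^t_{qq'}\subset\{F<t+\delta\}\subset\Omega^{t+2\delta}_{qq'}$, the Morse inequalities bound the rank in (5.3) by $n_{\tau+2}(q,q')$.

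Now average over $q'$, as in [Pa]. Let $\sigma_q$ be the circle of unit vectors at $q$. Let $E_t\subset\sigma_q$ consist of the vectors whose orbits avoid $U$ during $(2L,t-2L)$. By the area formula,
$$
\int_\Sigma n_{\tau+2}(q,q')\,dq'\le\int_0^{\tau+2}\operatorname{length}\big(\varphi^t\circ\sigma_q|_{E_t}\big)\,dt .
$$
Separated sets of such orbit segments grow at rate at most $h_{\rm top}(K_U)$. This follows from the usual proof of the variational principle, because the limits of their empirical measures are supported in $K_U$. By Lemma 2.1(1), the right-hand side also grows at rate at most $h_{\rm top}(K_U)$, uniformly in $q$. Together with (5.3), this proves (5.1).

*Step 4: Horseshoes of large entropy are connected to $P^\pm$.*

**Lemma 5.1.** *Let $d$ be large. Suppose that all geodesics issuing from a lift of a smooth compact arc $\sigma$ of unit vectors have the same forward endpoint. Then $\operatorname{length}(f^n\circ\sigma)=O(e^{n/2})$.*

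*Proof.* Apply Lemma 2.1(1) with $\eta=1/4$. Locally, $g$ is a lift of one of two fixed metrics on $\Sigma_0$, so $\rho$ can be chosen independently of $d$. It suffices to cover $\sigma$ by $O(e^{n/4})$ Bowen balls of radius $\rho$.

By $(*)$, after a bounded time all our geodesics stay within $r_0$ of one hyperbolic ray. The places along the ray where they can meet a bump are at least $d$ apart. Between these places they are hyperbolic geodesics. So their distance to the ray, in the unit tangent bundle, decays exponentially away from these places, and their time lags change by summable amounts.

Hence there are $T_1$ and $\rho'$, independent of $d$, with the following property. Two of our orbits that are $\rho'$-close at distance about $T_1$ before one such place remain $\rho$-close until distance about $T_1$ before the next. At each of these moments, subdivide into boundedly many sets of diameter $\rho'$. This gives $O(C^{n/d})$ Bowen balls, with $C$ independent of $d$. ∎

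Fix such a $d$, and apply Section 4 to the geodesic flow of $g$. Call a cell *rich* if its reference box has a family of return branches as in Lemma 4.1 with $N>e^{3t/4}$. For each rich cell, fix a branch $\beta_0$ of this family, and let $z$ be its closed orbit. This orbit is hyperbolic.

**Lemma 5.2.** *$W^u(z)$ crosses both stable separatrices of $P^-$ transversely, and $W^s(z)$ crosses $W^u(P^+)$ transversely.*

*Proof.* We use Sard's theorem in the manner of [BCS1]. The local unstable curve $\sigma$ of $z$ is a $\vartheta$-Lipschitz graph over the whole $a$-axis of the box. Each of the $N^m$ products of $m$ branches carries a subarc of $\sigma$ across the box. So the length of $f^n\circ\sigma$ has upper growth rate at least $3/4$. By Lemma 5.1, the forward endpoint is not constant on a lift of $\sigma$. It is continuous by $(*)$, so its image contains an interval.

Let $S^-$ be the component of the preimage of $S$ in $\Sigma$ that contains $P^-$. The geodesics contained in $S^-$ form a transitive, locally maximal hyperbolic set $K^-$. The limit set of a lift of $S^-$ has positive Hausdorff dimension, and some $\Gamma$-translate $\Xi$ of it lies in our interval. By $(*)$, a geodesic ending in $\Xi$ eventually avoids the bumps and lies in $W^s(K^-)$.

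On $\sigma$, let $X_n$ be the endpoint of the hyperbolic ray tangent to the orbit at time $n$. This is a $C^\infty$ function. The critical values of all the $X_n$ therefore form a set of Hausdorff dimension zero. A point of $\Xi$ outside this set gives a transverse intersection of $W^u(z)$ with a stable leaf of $K^-$.

Since $P^-$ is not a boundary geodesic of $S^-$, both of its stable separatrices meet $K^-$. So both are dense in $W^s(K^-)$, and the first assertion follows. The second follows by reversing time. ∎

*Step 5: A return branch passing near $v_*$.*

**Lemma 5.3.** *For small $\rho_1$, the box of every rich cell has a return branch $\beta_*$ with transit times at most $C\log(1/\rho_1)$, all of whose transits pass within $\rho_1/2$ of $v_*$.*

*Proof.* Near $P^\pm$ the metric is hyperbolic. The two ideal endpoints give coordinates on sections through $P^\pm$ in which the return maps are $(a,b)\mapsto(\lambda_\pm a,b/\lambda_\pm)$, with $\lambda_\pm>1$.

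The transition along $\gamma_*$ maps a point $(a_0,0)$ of the first section to the axis $a=0$ of the second. Its first component at $(a_0+a,b)$ is
$$
c_1a^2+c_2b+O(|a|^3+|ab|+b^2).
$$
Here $c_1\ne0$ by Step 1, and $c_2\neq0$ because the transition is a local diffeomorphism.

By Lemma 5.2, $W^u(z)$ crosses the axis $a=0$ of the first section transversely at a point $(0,b_0)$ with $c_1c_2b_0<0$. Put $\mu=\lambda_-^{-n}$. After $n$ turns along $P^-$ we obtain an arc $b=\mu b_0+O_{C^1}(\mu^2)$ of $W^u(z)$. Likewise, $O(n)$ backward turns along $P^+$ give an arc $a=O_{C^1}(\mu^2)$ of $W^s(z)$.

The transition makes these arcs meet at a parameter $a$ of order $\sqrt\mu$, at an angle of order $\sqrt\mu$. We have thus found a homoclinic orbit of $z$ passing within $C\sqrt\mu$ of $v_*$. It goes from $W^u_{\rm loc}(z)$ to $W^s_{\rm loc}(z)$, inside the box, in time $O(n)$. The corresponding transit map is defined on a ball of radius $e^{-O(n)}$ and has $C^2$-norm $e^{O(n)}$. The angle of intersection is at least $e^{-O(n)}$.

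Precede and follow this map by $\beta_0^m$. By the inclination lemma, the images under $\beta_0^m$ of the lines $b=\mathrm{const}$ converge exponentially in $C^1$ to $W^u_{\rm loc}(z)$. Their Lipschitz constant as functions of $b$ is exponentially small. The same holds for the preimages of the lines $a'=\mathrm{const}$ and $W^s_{\rm loc}(z)$.

Take $m=Cn$ with $C$ large. By the implicit function theorem, each $(b,a')$ determines a unique transit near the homoclinic orbit. Its middle part lies within $\sqrt\mu$ of that orbit and is $1$-Lipschitz in $(b,a')$. Since $\beta_0^m$ is a branch, these transits form a branch. It remains to take $n$ to be a large multiple of $\log(1/\rho_1)$. The constants are uniform because there are finitely many cells. ∎

*Step 6: Inserting $\beta_*$.* Let $U$ have radius $\rho_1$, and set $l=\log(1/\rho_1)$. Let $\nu$ be an ergodic $f$-invariant measure on $K_U$. Suppose that $h-h_\nu\le1/\tau$ for an integer $\tau$ much larger than $l$. By Proposition 4.4, and since $h\ge9/10$, one of the cells visited by $\nu$ is rich.

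Take an integer $\tau_1\in[\tau/3,2\tau/3]$, and apply Proposition 4.4 to $\tau_1$ and to $\tau-\tau_1$. We get two families of branches, $\beta$ and $\beta'$. Join $\beta$, $\beta_*$ and $\beta'$ by connectors, and add connectors at both ends. By (B4), this gives at least $ce^{h\tau}$ distinct return branches of the box of the rich cell. Their transit times are at most $\tau+Cl$.

Every transit of such a branch comes within $\rho_1/2$ of $v_*$ at a time $\tau_1+O(l)$. On the other hand, $\beta$ and $\beta'$ contain transits lying in $K_U$. By (B2), our transit is therefore within $\rho_1/3$ of $K_U$, except within $O(l)$ of the times $0$, $\tau_1$ and $\tau$. So the branch determines $\tau_1$ up to $O(l)$.

Varying $\tau_1$ and applying Lemma 4.1, we obtain
$$
c\,\frac\tau l\,e^{h\tau}\le Ce^{h(\tau+Cl)}.
$$
Thus $\tau\le\rho_1^{-C}$. It follows that $h-h_\nu\ge\rho_1^{\,C}$ for every such $\nu$, with a larger $C$. The variational principle now gives (5.2), and the proof of Theorem D is complete. ∎
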